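\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\dkz}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\dashv$\par\vspace{2ex}}
\newcommand{\Sfive}{S5_{\Box\Diamond}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\es}{\emptyset}

\begin{document}

\title{Coherence for Modalities with Conjunction and Disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Equality of deductions is characterized for the positive
modalities of $S5$ combined with lattice conjunction, disjunction and
the constants $\top$ and $\bot$. Two deductions are equal exactly when
they have the same saturated set of links, and this is decidable in
polynomial time. Without the constants, coherence holds with respect
to links labelled by split equivalences, and every new equation makes
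the modal operators idempotent. With the constants, Kripke models are
incomplete for equality of deductions.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification}: 03B45,
03F05, 03F07, 03G30, 18A30, 18C15}

\vspace{.5ex}

\noindent{\small\emph{Keywords}: modality, categorial coherence, dyad,
product, coproduct, cut elimination, saturation, split equivalence,
maximality}

\section{Introduction}

Do\v sen and Petri\'c studied in \cite{DP} the category $\Sfive$, whose
objects are finite sequences of $\Box$ and $\Diamond$ and whose arrows
are the deductions of $S5$ between them. They called its structure a
\emph{dyad}. Their main results are coherence, which says that an arrow
is determined by a split equivalence on the occurrences of modal
operators, and maximality, which says that any new equation collapses
the category to a preorder.

They left open what happens when conjunction and disjunction are added
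as product and coproduct, and they pointed to an obstacle (see
\cite{DP}, Section~1). In a dyad, $\Box(A\wedge B)$ must be isomorphic
to $\Box A\wedge\Box B$, and dually for $\Diamond$ and $\vee$. Graphs
that link occurrences of modal operators cannot respect these
isomorphisms. Their later results in \cite{DPm} concern a single monad
or comonad, with products or with coproducts, where the distribution is
not assumed invertible.

Our purpose is to settle this problem, including the empty product
$\top$ and the empty coproduct $\bot$. We attach the modal information
to each link separately. For the free category $BS5$ with finite
products, finite coproducts and a dyad, we prove that two arrows are
equal if and only if their sets of links have the same closure under
one local rule and its dual (Section~5). We deduce that equality of
arrow terms is decidable in polynomial time (Section~6).

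For the category $LS5$, which lacks the constants, no closure is needed.
We obtain a faithful functor into a category of links labelled by split
equivalences (Section~7). For formulae without $\wedge$ and $\vee$ this
is the coherence theorem of \cite{DP}. Maximality takes the following
form (Section~8). Every new equation implies that $\Box$ is idempotent.
Idempotence identifies exactly the arrows that have the same unlabelled
links, and every further equation makes all objects $\Box A$
subterminal. So any one model with a nonidempotent dyad is complete for
$LS5$. This last statement fails for $BS5$: two of its arrows are equal
in every Kripke model over every bicartesian category (Section~9).

Without modal operators much is known. Coherence and maximality for
binary products and coproducts are in \cite{PTC} (Chapter~9); see also
\cite{HG}. With the constants, Cockett and Seely \cite{CS} presented
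the free category by cut-free derivations modulo permutations of rules.
Cockett and Santocanale \cite{CSa} decided equality in polynomial time,
by an analysis of points and copoints. Heijltjes \cite{H} introduced
saturation of links, and proved that it gives canonical forms. We take
all three ideas from these papers. For formulae without modal operators,
our Sections 5 and 6 give forms of the theorems of \cite{H} and
\cite{CSa}, but our proofs do not rely on them. The example of Section~9
shows that the modal case cannot be reduced to these theorems by
unfolding $\Box$ and $\Diamond$ into products and coproducts.

Links that carry witnesses are used by Heijltjes, Hughes and
Stra\ss burger \cite{HHS} for first-order additive logic without the
constants, and our names play the role of their witnesses. Sequents with
an index on the turnstile are used for adjoint modalities by Licata and
Shulman \cite{LS}. We know of no earlier coherence theorem for a dyad
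together with products and coproducts.

As in the problem of \cite{DP}, the connectives are those of a lattice.
We do not treat implication, or distribution of $\wedge$ over $\vee$.
With the constants our result is a canonical form for arrows; only
without them do we also describe composition directly on graphs.

\section{The categories $BS5$ and $LS5$}

A dyad consists of a comonad
$\langle\Box,\varepsilon^\Box,\delta^{\Box\Box}\rangle$, a monad
$\langle\Diamond,\varepsilon^\Diamond,\delta^{\Diamond\Diamond}\rangle$,
and natural transformations
$\delta^{\Box\Diamond}\colon\Diamond\to\Box\Diamond$ and
$\delta^{\Diamond\Box}\colon\Diamond\Box\to\Box$, subject to the
equations of \cite{DP} (Section~6). In a dyad, $\Diamond$ is left
adjoint to $\Box$, with unit
$\eta=\delta^{\Box\Diamond}\circ\varepsilon^\Diamond$. Those equations
give $\varepsilon^\Diamond=\varepsilon^\Box_\Diamond\circ\eta$, and show
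that $\delta^{\Diamond\Box}$, $\delta^{\Box\Diamond}$ and
$\delta^{\Diamond\Diamond}$ are the transposes of $\delta^{\Box\Box}$,
$\delta^{\Box\Box}_\Diamond\circ\eta$ and $\delta^{\Box\Diamond}$
respectively.

Conversely, let a comonad $\Box$ have a left adjoint $\Diamond$. Then
the forgetful functor from its coalgebras has both adjoints \cite{EM},
and this adjoint triple induces a dyad with the given comonad and
adjunction (\cite{DP}, Section~8). So \emph{a dyad is the same thing as
a comonad with a left adjoint}.

The objects of $BS5$ are the formulae built from infinitely many letters
$p,q,\ldots$ with $\wedge$, $\vee$, $\top$, $\bot$, $\Box$ and
$\Diamond$. Its arrow terms are built from identities, projections
$\pi_i$, injections $\sigma_i$, the arrows $!\colon A\to\top$ and
$?\colon\bot\to A$, and the components of the dyad. The operations on
them are composition, pairing, copairing, $\Box$ and $\Diamond$. Terms
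are identified by the equations of categories, finite products, finite
coproducts and dyads. Omitting $\top$ and $\bot$ gives $LS5$. Everything
in this section and the next holds for $LS5$ too, with the clauses for
the constants omitted.

We need a symmetric description of these categories. Let
$[n]=\{0,\ldots,n\}$. A \emph{stretching} $\varphi\colon[n]\to[n']$ is
an order-preserving map with $\varphi(0)=0$ and $\varphi(n)=n'$. Placing
two stretchings end to end gives $\varphi\oplus\psi$. The only
stretching from $[1]$ to $[k]$ is called $\mu_k$.

A \emph{graded model} has objects, operations on objects corresponding
to our connectives, and sets $K_n(A,B)$ for $n\geq0$. It has an
associative composition, written in diagrammatic order, which sends
$f\in K_m(A,B)$ and $g\in K_n(B,C)$ to $f;g\in K_{m+n}(A,C)$, with
identities in $K_0$. Stretchings act functorially on the sets
$K_n(A,B)$, so that
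\[
\varphi f\,;\psi g=(\varphi\oplus\psi)(f;g).\tag{$\oplus$}
\]
Finally, $K_n(\bot,B)$ and $K_n(A,\top)$ are singletons, and we have
bijections
\begin{align*}
K_n(A_1\vee A_2,B)&\cong K_n(A_1,B)\times K_n(A_2,B),\\
K_n(\Diamond A,B)&\cong K_{1+n}(A,B),\\[1ex]
K_n(A,B_1\wedge B_2)&\cong K_n(A,B_1)\times K_n(A,B_2),\\
K_n(A,\Box B)&\cong K_{n+1}(A,B).
\end{align*}
The first two commute with postcomposition, and the last two with
precomposition. All commute with stretchings, where $\varphi$
corresponds to $1\oplus\varphi$ for $\Diamond$ and to $\varphi\oplus1$
for $\Box$. We write $e\in K_1(\Box B,B)$ and $e'\in K_1(A,\Diamond A)$
for the elements that correspond to identities.

\prop{Grading Lemma}{Bicartesian categories with a dyad and graded
models determine each other, up to canonical isomorphism.}

\dkz Given the category, put $K_n(A,B)=\mathrm{Hom}(A,\Box^nB)$ and
$f;g=\Box^mg\circ f$. A stretching $\varphi$ acts by replacing the
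$i$-th $\Box$ by $\varphi(i)-\varphi(i-1)$ copies, by means of
$\varepsilon^\Box$ and $\delta^{\Box\Box}$. The comonad equations make
this functorial, and naturality gives $(\oplus)$. The bijections come
from the adjunction, from coproducts, and from the preservation of
products by the right adjoint $\Box^n$.

Given the graded model, $K_0$ is a bicartesian category. Write $e^n$ for
a composite of $n$ elements $e$. Then $f\mapsto f;e^n$ is a bijection
from $K_0(A,\Box^nB)$ to $K_n(A,B)$. Define $\Box g$, and
$\delta^k\colon\Box B\to\Box^kB$, by
\[
\Box g\,;e=e\,;g,\qquad\qquad\delta^k;e^k=\mu_ke.
\]
By $(\oplus)$ the $\delta^k$ are natural. By the uniqueness of $\mu_k$,
the arrows $\delta^0$ and $\delta^2$ satisfy the comonad equations. The
bijections $K_0(\Diamond A,B)\cong K_1(A,B)\cong K_0(A,\Box B)$ make
$\Diamond$ left adjoint to $\Box$.

The displayed equations show that $f\mapsto f;e^n$ respects composition
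and stretchings, since every stretching is a sum of maps $\mu_k$. So the
two constructions are inverse to each other.\qed

\section{Cut elimination}

A \emph{sequent} $A\vdash_nB$ has source $A$, target $B$ and \emph{index}
$n\geq0$. Its \emph{size} is the number of symbols in $A$ and $B$. The
\emph{axioms} are the sequents $p\vdash_0p$. The \emph{left rules} and
the \emph{right rules} are in the respective columns below, with
$0\leq k\leq n$:
\[
\begin{array}{c@{\qquad\qquad}c}
\dfrac{}{\bot\vdash_nB}\;\bot L&\dfrac{}{A\vdash_n\top}\;\top R\\[3ex]
\dfrac{A_1\vdash_nB\quad A_2\vdash_nB}{A_1\vee A_2\vdash_nB}\;\vee L&
\dfrac{A\vdash_nB_1\quad A\vdash_nB_2}{A\vdash_nB_1\wedge B_2}\;\wedge R\\[3ex]
\dfrac{A\vdash_{n+1}B}{\Diamond A\vdash_nB}\;\Diamond L&
\dfrac{A\vdash_{n+1}B}{A\vdash_n\Box B}\;\Box R\\[3ex]
\dfrac{A_i\vdash_nB}{A_1\wedge A_2\vdash_nB}\;\pi_i&
\dfrac{A\vdash_nB_i}{A\vdash_nB_1\vee B_2}\;\sigma_i\\[3ex]
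\dfrac{A\vdash_{n-k}B}{\Box A\vdash_nB}\;\Box_k&
\dfrac{A\vdash_{n-k}B}{A\vdash_n\Diamond B}\;\Diamond_k
\end{array}
\]
The rules in the first three rows are \emph{invertible}, and the others
are \emph{choice} rules. The rules $\Diamond L$ and $\Box R$ are
\emph{pushes}, while $\Box_k$ and $\Diamond_k$ are \emph{pops}. A pop
with $k=0$ is \emph{still}. The system is symmetric under exchange of
the two sides, and we use the dual of every statement without further
proof.

Suppose that a left rule $\lambda$ and a right rule $\rho$ both apply to
a sequent, and that each applies to the premises of the other. (The
second condition fails only for $\Box_k$ and $\Diamond_l$ with
$k+l>n$.) The \emph{interchange} of these rules is the equation
\[
\lambda\bigl(\rho(f_{ij})_j\bigr)_i=\rho\bigl(\lambda(f_{ij})_i\bigr)_j.
\]
Rules without premises are included; for example,
$\bot L=\wedge R(\bot L,\bot L)$. Derivations are called \emph{equal}
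when they are connected by interchanges in subderivations. Let
$H_n(A,B)$ be the set of classes of derivations of $A\vdash_nB$.

\prop{Inversion Lemma}{An invertible rule is a bijection from tuples of
classes of derivations of its premises to classes of derivations of its
conclusion.}

\dkz Let $\lambda$ be an invertible left rule that applies to the
sequent derived by $f$. If $f=\lambda(f_i)_i$, put $f|i=f_i$. Otherwise
$f=\rho(f_j)_j$ for a right rule $\rho$, and we put
$f|i=\rho(f_j|i)_j$. This is allowed because the index of a premise of
$\lambda$ is not smaller than that of its conclusion.

An interchange in $f$ either takes place above $\lambda$, or involves
$\lambda$ and leaves $f|i$ unchanged. So $f|i$ is defined on classes. By
induction, interchanges give $f=\lambda(f|i)_i$.\qed

\prop{Cut Elimination}{The sets $H_n(A,B)$ make a graded model
isomorphic to that of $BS5$. In particular, the arrows of $BS5$ from $A$
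to $B$ correspond bijectively to the classes of derivations of
$A\vdash_0B$.}

\dkz \emph{Stretchings.} A stretching $\varphi$ fixes axioms and commutes
with the nonmodal rules. It acts on the premise of $\Diamond L$ by
$1\oplus\varphi$, and on that of $\Box R$ by $\varphi\oplus1$. For a
left pop, write $\varphi=\varphi'\oplus\varphi''$ with
$\varphi'\colon[k]\to[\varphi(k)]$, and put
$\varphi(\Box_kf)=\Box_{\varphi(k)}(\varphi''f)$. Right pops are dual.
This action is functorial and takes interchanges to interchanges; for
two pops, use that $k\leq n-l$ implies $\varphi(k)\leq\varphi(n-l)$.

\emph{Composition.} We define $f;g$, for $f$ in $H_m(A,B)$ and $g$ in
$H_n(B,C)$, by induction on the total size of $A$, $B$ and $C$. Two
axioms compose to an axiom. The other clauses are
\[
\lambda(f_i)_i\,;g=\lambda(f_i;g)_i,\tag{l}
\]
\[
f;\rho(g_j)_j=\rho(f;g_j)_j,\tag{r}
\]
\[
\wedge R(f_1,f_2)\,;\pi_ig=f_i;g,\qquad
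\Box R(f)\,;\Box_kg=(1\oplus\mu_k)f\,;g,\tag{p}
\]
and the duals of (p). Some clause always applies. Assume that for
smaller sizes composition is defined on classes and satisfies all the
clauses. If both (l) and (r) apply, their results differ by an
interchange, which is allowed because pops $\Box_k$ and $\Diamond_l$
then have $k\leq m$ and $l\leq n$.

Now change $f$ by one interchange. If $g$ ends with a right rule, (r)
and the induction hypothesis show that $f;g$ is unchanged. Otherwise $g$
ends with a left rule. If the interchange is above the last rule of $f$,
use (l) or (p) and the induction hypothesis. In the remaining case we
compare $\lambda(\rho(f_{ij})_j)_i;g$ with $\rho(\lambda(f_{ij})_i)_j;g$.
Applying (l) and then (p) to the first gives the same as applying (p)
and then (l) to the second. For $\rho=\Box R$ we use here that
$1\oplus\mu_k$ commutes with $\lambda$, which holds because $\lambda$
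applies already at index $m$. Changes in $g$ are dual.

\emph{Equations.} The equation $(\oplus)$ follows by the same induction.
It is immediate for (l), (r) and the nonmodal clauses (p). For the
modal clause, write $\psi=\psi'\oplus\psi''$ with
$\psi'\colon[k]\to[\psi(k)]$, and use $\psi'\mu_k=\mu_{\psi(k)}$.

For $(f;g);h=f;(g;h)$ we again use induction on size. If $f$ ends with a
left rule or $h$ with a right rule, apply (l) or (r) to both sides.
Otherwise either all three are axioms, or, up to duality, $g$ ends with
a left rule. Then so does $g;h$, by (l), and (p) applies to both sides.
The induction hypothesis concludes, together with $(\oplus)$ when the
rule is $\Diamond L$.

The identities are the axioms, $\top R$, $\wedge R(\pi_1\mj,\pi_2\mj)$,
$\Box R(\Box_1\mj)$ and their duals. The identity laws follow by
induction from the clauses, since $\mu_k(\Box_1\mj)=\Box_k\mj$. The
Inversion Lemma gives the required bijections, and (l) and (r) say that
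they commute with composition. So $H$ is a graded model.

\emph{Freeness.} In any graded model, interpret the invertible rules by
the bijections, $\pi_i$ and $\sigma_i$ by composition with projections
and injections, and the pops by
\[
\Box_kf=\mu_ke\,;f,\qquad\qquad\Diamond_kf=f\,;\mu_ke'.
\]
In $H$ this interpretation returns the rules themselves. In any graded
model, left rules commute with postcomposition, which is (l). Each right
rule is a postcomposition or the inverse of a family of
postcompositions, so all interchanges hold. The equation (r) is dual to
(l), and (p) follows from $\Box R(f);e=f$ and $(\oplus)$. Stretchings
act on the rules as defined above, again by $(\oplus)$.

Hence interpretation is a structure-preserving map $J$ from $H$ to the
graded model of $BS5$. By the Grading Lemma and the freeness of $BS5$,
there is a structure-preserving map $F$ in the other direction. We have
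$JF=1$ by freeness, and $FJ=1$ by induction on derivations.\qed

A derivation of a sequent without constants contains no constants. So
$LS5$ is a full subcategory of $BS5$. Note also that a derivation
contains at most one sequent for each pair of occurrences of
subformulae, one in the source and one in the target.

\section{Links and saturation}

In this section and the next, $s$ is a sequent $A\vdash_nB$. Its
\emph{names} are the numbers $0,\ldots,n$, the occurrences of $\Diamond$
in $A$, and the occurrences of $\Box$ in $B$.

Going upwards from $s$, we attach to each sequent with index $m$ a list
of $m+1$ names, starting with $0,\ldots,n$. The rule $\Diamond L$
\emph{introduces} its occurrence of $\Diamond$ at the left end of the
list. The rule $\Box_k$ removes $k$ names from the left end, and
\emph{chooses} the name that is then leftmost. The rules $\Box R$ and
$\Diamond_k$ do the same at the right end. Other rules keep the list.
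The name chosen by a still pop is determined by the earlier steps on its
own side.

A \emph{move} is a step from a sequent to one premise of a rule. We
record its side, the occurrence of the subformula it enters and, for a
pop, the chosen name. A \emph{play} is a sequence of successive moves
starting from $s$. Its \emph{position} is the pair $(u,v)$ of its
subsequences of left moves and of right moves.

\prop{Reordering Lemma}{Let $(u,v)$ be a position. Every shuffle of $u$
and $v$ in which no name is chosen before being introduced is a play.
All these plays end with the same sequent and the same list.}

\dkz These shuffles are the linear extensions of one partial order. So
any two are connected by transpositions of adjacent moves that are on
opposite sides, neither of which chooses a name introduced by the other.
Two such pops remove disjoint segments from the two ends of the list,
and can be performed in either order. If one move is a push, the name
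chosen by the other, if any, is in the list both before and after the
push. Nonmodal moves do not affect the list. So each transposition takes
a play to a play with the same result, and with the same number $k$ for
each pop.\qed

Let $a$ be a left move from $s$ to the sequent $sa$. By this lemma, the
positions of $sa$ may be identified with the positions $(u,v)$ of $s$ in
which $u$ begins with $a$. We say that these positions lie
\emph{behind} $a$. The starting position of $sa$ is then $(a,\es)$. When
$a$ belongs to a choice rule, we write $a$ also for that rule.

A position is a \emph{$\bot$-link} when the source of its sequent is
$\bot$, and a \emph{$\top$-link} when the target is $\top$. These
positions, together with those whose sequent is an axiom, are the
\emph{links}. For a derivation $f$, let $Lf$ be the set of positions of
its leaves.

A \emph{test} consists of a $\bot$-link, called its conclusion, together
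with the positions of the premises of a right rule that applies there.
Dually, we have tests made of a $\top$-link and a left rule. In both
cases the rule must have at least one premise. A set $X$ of links is
\emph{closed} when, for every test,
\begin{center}
the conclusion is in $X$ if and only if all the premises are in $X$.
\end{center}
The \emph{saturation} $Sf$ is the least closed set that includes $Lf$.

An interchange of two rules with premises does not change $Lf$, by the
Reordering Lemma. Neither does the interchange of $\bot L$ and $\top R$.
Every other interchange replaces the conclusion of a test by its
premises, or conversely. Hence \emph{equal derivations have the same
saturation}. Note also that if $f'$ derives a premise of the last rule
of $f$, then $Sf'\subseteq Sf$.

A \emph{point} is a derivation made of right rules only, and a
\emph{copoint} is one made of left rules only. Their targets and sources
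respectively are called \emph{pointed} and \emph{copointed}. So $\bot$
is copointed, while $\top$ and the letters are not. A disjunction is
copointed when both its parts are, a conjunction when one is, and
$\Box A$ and $\Diamond A$ when $A$ is.

Making all pops still turns a point into a point, which is then
available for every source and index. We fix such a still point for each
pointed formula, and write $z_v$ for the one whose target is reached by
$v$. Likewise we fix a still copoint $c_A$ for each copointed $A$.

We write $D[z]$ for a derivation in which the position $(\es,v)$ occurs,
with the point $z$ as the subderivation there. A derivation
\emph{exposes} $z$ at $v$ when it is equal to such a $D[z]$. For
derivations of $sa$, read $(a,v)$ instead of $(\es,v)$, here and in the
definitions that follow.

\prop{Point Lemma}{{\rm(1)} Let $\lambda$ be a left rule at $s$ with
moves $a_i$. Let $(\es,v)$ and all the $(a_i,v)$ be positions, and let
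$z$ be a point at each of them. Then $\lambda(D_i[z])_i=D[z]$, where $D$
depends only on $\lambda$, $v$ and the $D_i$.

{\rm(2)} If $A$ is copointed, then every point of $s$ is equal to $c_A$,
and $c_A$ exposes every point at every position $(\es,v)$.}

\dkz For (1), interchange $\lambda$ with the rules along $v$, and then
with all the rules of $z$. In particular, $\lambda(z,\ldots,z)=z$ when
$v$ is empty.

For (2), let $c_A=\lambda(c_i)_i$. As $\lambda$ does not decrease the
index, a point $z$ of $s$ is also a point of its premises. So
$z=\lambda(z,\ldots,z)$, and $z=c_A$ follows by induction on the still
copoint. Dually, a right rule applied to copies of $c_A$ gives $c_A$. So
$c_A$ is equal to a derivation with the subderivation $c_A$ at
$(\es,v)$, and this subderivation is equal to any point there.\qed

Let $[v]$ be the set of links whose right part extends $v$, where every
sequence extends itself. For a set $W$ of sequences, let $[W]$ be the
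union of the sets $[v]$ for $v\in W$.

\prop{Gluing Lemma}{Let $(\es,v)$ be a position with a pointed target,
and let the closed sets $X$ and $Y$ both contain the links of $z_v$.
Then $(X-[v])\cup(Y\cap[v])$ is closed. In particular, $X\cup[v]$ is
closed.}

\dkz A test with members both inside and outside $[v]$ has just one
member inside, namely a premise $(u,v)$ that is a $\bot$-link. So it
suffices to show that every $\bot$-link $(u,v)$ is in both $X$ and $Y$.

Let $(\es,vr)$ be a link of $z_v$. Since $z_v$ is still, the Reordering
Lemma shows that $vru$ is a play. The tests along $u$ give
$(u,vr)\in X$. This holds for every link of $z_v$, so the tests given by
the rules of $z_v$ yield $(u,v)\in X$. The same argument applies to
$Y$.\qed

\section{Coherence for $BS5$}

We first compare the saturation of a derivation with the saturations of
its immediate subderivations. For a closed set $X$, let $P(X)$ be the
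set of all $v$ such that $X$ contains the links of some point at
$(\es,v)$. Call $v$ \emph{fixed} in $X$ when $X$ contains the links of
$z_v$. A derivation $f$ is \emph{reduced} when every member of $P(Sf)$
that is minimal for the prefix order is fixed in $Sf$.

\prop{Last Rule Lemma}{{\rm(1)} If $f=\lambda(f_i)_i$ for an invertible
left rule with moves $a_i$, then $Sf_i$ is the part of $Sf$ behind
$a_i$.

Now let $f=af'$ for a left choice rule $a$, and let $R$ be the set of
all $r$ such that $(a,r)$ is a $\top$-link in $Sf'$.

{\rm(2)} If $R$ is empty, then $Sf=Sf'$.

{\rm(3)} If $A$ is not copointed, then $Sf'$ is the part of $Sf$ behind
$a$, and a $\top$-link $(\es,r)$ is in $Sf$ if and only if $r\in R$.

{\rm(4)} Let $f'$ be reduced, and let $W$ be the set of minimal members
of $P(Sf')$. Then $Sf\subseteq Sf'\cup[W]$, and $W$ is also the set of
minimal members of $P(Sf)$.}

\dkz In each case we exhibit a closed set $X$ that includes $Lf$, and
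hence $Sf$. The only tests whose conclusion is not behind a left move
$a$, but which have a premise behind $a$, are those with a conclusion
$(\es,r)$ that is a $\top$-link.

(1) Take the union of the $Sf_i$, together with the $\top$-links
$(\es,r)$ such that $(a_i,r)\in Sf_i$ for all $i$.

(2) Take $Sf'$.

(3) Call $u$ \emph{safe} when no prefix of $u$ leads to a copointed
formula. Let $X$ consist of $Sf'$ and of the following links $(u,r)$
not behind $a$: those in which $u$ is not safe, and the $\top$-links
with $r\in R$.

Tests behind $a$ are satisfied. Every $\bot$-link not behind $a$ is in
$X$, so the tests among these are satisfied. Consider a test whose
conclusion is a $\top$-link $(u,r)$ not behind $a$. If $r\in R$, or $u$
is not safe, all its members are in $X$. Otherwise the conclusion is not
in $X$. Since the formula reached by $u$ is not copointed, some premise
has a safe left part, and this premise is not in $X$ either. So $X$ is
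closed. Conversely, for $r\in R$ the pair $(\es,r)$ is a position, and
the test with premise $(a,r)$ puts it in $Sf$.

(4) We first note the following.
\begin{itemize}
\item[$(*)$] If a right rule with at least one premise applies at
$(u,v)$, and the right parts of all its premises extend members of $W$,
then $v$ extends a member of $W$.
\end{itemize}
Otherwise these right parts would themselves belong to $W$. Applying the
rule to the corresponding points would give $v\in P(Sf')$, and so $v$
would extend a member of $W$ after all.

Take $X=Sf'\cup[W]$. The members of $W$ are fixed in $Sf'$, so the tests
behind $a$ are satisfied, by repeated use of the Gluing Lemma in $sa$.
The tests among $\bot$-links not behind $a$ are satisfied by $(*)$.
Consider a test whose conclusion is a $\top$-link $(u,r)$ not behind
$a$. If $r$ extends a member of $W$, all its members are in $X$.
Otherwise none is, since $(a,r)\in Sf'$ would imply $r\in P(Sf')$. So
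$X$ is closed.

We have $P(Sf')\subseteq P(Sf)$, by the tests with premise $(a,r)$. If
$v\in P(Sf)$, the links of a point witnessing this have an empty left
part, and so lie in $[W]$. By $(*)$ and induction on the point, $v$
extends a member of $W$. Hence $P(Sf)$ and $P(Sf')$ have the same
minimal members.\qed

The next lemma says that saturation never adds a point that cannot be
reached by interchanges.

\prop{Exposure Lemma}{{\rm(1)} If $A$ is copointed and $a$ is a left
choice rule at $s$, then every derivation $af'$ is equal to $af''$ for
some reduced $f''$.

{\rm(2)} If $f$ derives $s$, and $Sf$ contains the links of a point $z$
at $(\es,v)$, then $f$ exposes $z$ at $v$.}

\dkz We prove both statements, with their duals, by induction on the
size of $s$.

(1) For a derivation $h$ of $sa$, let $F(h)$ be the set of all $v$ such
that $(a,v)$ is a position and $v$ extends a sequence fixed in $Sh$.
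There are finitely many positions. So among the $h$ with $ah=af'$ we may
take one with $F(h)$ maximal. We show that $h$ is reduced.

Suppose that a minimal member $v$ of $P(Sh)$ is not fixed. Then
$v\notin F(h)$. By (2) for $sa$, we have $h=D[z]$ for a point $z$ at
$(a,v)$. Put $h'=D[z_v]$. By the Point Lemma, $ah=D'[z]$ and
$ah'=D'[z_v]$ with the same $D'$. The two points are equal at $(\es,v)$,
because $A$ is copointed. So $ah'=ah$.

By the Gluing Lemma, $Sh'\cup[v]$ is closed. It includes the links of
$D[z]$, and so it includes $Sh$. Let $v_0$ be fixed in $Sh$ without
extending $v$. Then $v_0$ is incomparable with $v$, so the links of
$z_{v_0}$ lie outside $[v]$, and $v_0$ is fixed in $Sh'$. Since $v$ is
fixed in $Sh'$ too, $F(h')$ properly includes $F(h)$, which is a
contradiction.

(2) Suppose first that an invertible right rule applies to $s$. Invert
$f$, and use the dual of the Last Rule Lemma~(1). If $v$ is not empty,
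apply the induction hypothesis to the premise entered by $v$. If $v$ is
empty, then $z$ ends with the same rule, and we apply the induction
hypothesis to every premise.

Suppose next that an invertible left rule $\lambda$, with moves $a_i$,
applies to $s$, and write $f=\lambda(f_i)_i$. The links of $z$, taken at
$(a_i,v)$, are in $Sf$, and hence in $Sf_i$. So every $f_i$ exposes $z$
at $v$, and the Point Lemma~(1) concludes. This covers $\bot L$ too.

Suppose now that no invertible rule applies. Since $z$ exists, $s$ is
not an axiom. There are three cases.

\emph{Case 1: $f=af'$ for a left choice rule $a$, and $A$ is not
copointed.} By the Last Rule Lemma~(3), $z$ is a point at $(a,v)$ whose
links are in $Sf'$. Use the induction hypothesis and the Point
Lemma~(1).

\emph{Case 2: $f=af'$ for a left choice rule $a$, and $A$ is copointed.}
By (1) we may take $f'$ reduced. Since $v\in P(Sf)$, the Last Rule
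Lemma~(4) shows that $v$ extends some $v_0\in P(Sf')$. By the induction
hypothesis $f'$ exposes a point at $v_0$, and hence so does $f$. By the
Point Lemma~(2), applied at $(\es,v_0)$, that point exposes $z$ at $v$.

\emph{Case 3: $f$ is equal to no derivation ending with a left rule.}
Then $f=bf'$ for a right choice rule $b$. The set $Sf'$ contains no
$\bot$-link $(u,b)$. Otherwise, by the dual of (2) for $sb$, applied to
the copoint $\bot L$, we would have $f'=af''$ for the first move $a$ of
$u$, and so $f=baf''=abf''$.

By the dual of the Last Rule Lemma~(2), we get $Sf=Sf'$. So the links of
$z$ lie behind $b$. Either $v$ begins with $b$, or $v$ is empty and $z$
ends with $b$. In both cases the induction hypothesis for $f'$
concludes.\qed

We can now prove our main result.

\prop{$BS5$ Coherence}{Two derivations $f$ and $g$ of the same sequent
are equal if and only if $Sf=Sg$. Hence an arrow of $BS5$ is determined
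by its source, its target and its saturation.}

\dkz One direction was noted in Section~4. Suppose $Sf=Sg$, and proceed
by induction on the size of the sequent $s$. If an invertible rule
applies, use the Inversion Lemma and the Last Rule Lemma~(1). An axiom
has only one derivation. So assume that only choice rules apply. Up to
duality, $f=af'$ for a left choice rule $a$.

We show first that $f$ and $g$ are equal to derivations ending with a
common rule. If $Sf$ contains a $\top$-link $(\es,r)$, then both expose
the point $\top R$ at $r$. As $B$ is not $\top$, the sequence $r$ is not
empty, and its first move gives the common rule.

If $Sf$ contains no such link, then $Sf=Sf'$ by the Last Rule Lemma~(2).
So all the links of $g$ lie behind $a$. This implies $g=ag'$ for some
$g'$, by induction on $g$. Indeed, if $g$ ends with a left rule, that
rule is $a$. If it ends with a right rule, this rule has premises, since
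$(\es,\es)$ is not behind $a$. Their derivations may be taken to end
with $a$, and an interchange moves $a$ down.

So, up to duality again, $f=af'$ and $g=ag'$. It suffices to choose $f'$
and $g'$ with $Sf'=Sg'$. If $A$ is not copointed, this equality holds by
the Last Rule Lemma~(3).

If $A$ is copointed, take $f'$ and $g'$ reduced, by the Exposure
Lemma~(1). By the Last Rule Lemma~(4), they have the same set $W$, and
$Sf'$ and $Sg'$ agree outside $[W]$. Let $v\in W$. It is fixed in both
$Sf'$ and $Sg'$. By the Exposure Lemma~(2) we have $f'=D[z_v]$, and by
the Gluing Lemma the set
\[
(Sf'-[v])\cup(Sg'\cap[v])
\]
is closed. It contains the links of $D[z_v]$, because those that lie in
$[v]$ are links of $z_v$. Hence $Sf'\cap[v]\subseteq Sg'$. By symmetry,
$Sf'$ and $Sg'$ agree on $[v]$ too. So $Sf'=Sg'$.\qed

\section{Deciding equality}

Since each pop may choose among several names, the number of positions
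need not be polynomial. Only a small part of a saturation has to be
computed. We measure an arrow term with all its subscripts written out.

\prop{Decidability}{Equality of arrow terms of $BS5$ is decidable in
polynomial time.}

\dkz A derivation of $A\vdash_0B$ has at most $|A|\,|B|$ sequents, where
$|A|$ is the size of $A$. The computation of a composite by (l), (r) and
(p) meets each triple of occurrences of subformulae at most once. The
primitive arrows and the other operations are obtained from identities
and a bounded number of rules and compositions. So an arrow term can be
converted into a derivation in polynomial time, subterm by subterm.

Let $f$ and $g$ be derivations of the same sequent. By $BS5$ Coherence,
they are equal if and only if $Lg\subseteq Sf$ and $Lf\subseteq Sg$.

Let $U$ consist of the left parts of the positions occurring in $f$ or
$g$, and of all their continuations by left moves in which every pop is
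still. Define $V$ dually. These sets are closed under prefixes and have
polynomial size. By the Reordering Lemma, we can check in polynomial
time whether a pair in $U\times V$ is a position.

Let $S'f$ be the least set of links in $U\times V$ that includes $Lf$
and satisfies the tests lying within $U\times V$. It is computed in
polynomial time by iteration. We claim that
\[
Sf\cap(U\times V)=S'f,
\]
which suffices. The inclusion from right to left is clear.

For a sequence $u$ of left moves, let $\theta u\in U$ be obtained by
keeping the longest prefix of $u$ that is in $U$, and making all later
pops still. Define $\theta v\in V$ dually. If $(u,v)$ is a position,
then so is $(\theta u,\theta v)$, by the same shuffle. For at every step
the new list contains the old one as a subsequence, so that the names
chosen by the unchanged pops remain available.

Thus $\theta$ takes tests to tests within $U\times V$, and it fixes the
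positions in $U\times V$. Consider the $\bot$-links and $\top$-links
whose images under $\theta$ are in $S'f$, together with the axiom links
of $f$. They form a closed set that includes $Lf$, and hence $Sf$. This
proves the claim.\qed

\section{Coherence for $LS5$}

From now on we use the results of \cite{DP}. The category $\Sfive$ is
the free dyad on one object, and its objects are the modalities. Each
arrow has a \emph{split equivalence}, which is an equivalence relation
on the occurrences of operators in its source and target. By
$\Sfive$ Coherence (\cite{DP}, Section~6), parallel arrows with the same
split equivalence are equal.

For an occurrence $x$ of a letter in a formula, let $\alpha_x$ be the
modality formed by the operators in whose scope $x$ lies, outermost
first. We define a category $\mathcal M$ whose objects are those of
$LS5$. An arrow from $A$ to $B$ is a set of triples $(x,d,y)$, where $x$
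and $y$ are occurrences of the same letter in $A$ and $B$, and the
\emph{label} $d$ is the split equivalence of an arrow
$\alpha_x\to\alpha_y$ of $\Sfive$. The composite consists of all the
triples $(x,d'\circ d,y')$ with $(x,d,y)$ in the first arrow and
$(y,d',y')$ in the second.

In $\mathcal M$ both $A\wedge B$ and $A\vee B$ are biproducts, with
identity labels on the projections and injections. The functors $\Box$
and $\Diamond$ act on labels. Each natural transformation $\xi$ of the
dyad has as components the sets of triples $(x,\xi_{\alpha_x},x)$. The
equations of dyads hold label by label. So we obtain a
structure-preserving functor $G$ from $LS5$ to $\mathcal M$, which is
the identity on objects.

An occurrence of a modal operator is now counted once for each letter in
its scope. This removes the obstacle of Section~1. The isomorphism
between $\Box(A\wedge B)$ and $\Box A\wedge\Box B$ is sent to the set of
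all triples $(x,\mj,x)$.

\prop{$LS5$ Coherence}{The functor $G$ from $LS5$ to $\mathcal M$ is
faithful.}

\dkz Without constants there are no tests, and $Sf=Lf$. Let $t$ be a
link from $x$ to $y$. The modal moves of a play for $t$ form a
derivation of $\alpha_xp\vdash_0\alpha_yp$. Interpreting the same rules
in $\Sfive$ gives an arrow $d_t\colon\alpha_x\to\alpha_y$. It does not
depend on the play, since interchanges hold in $\Sfive$.

In $\mathcal M$ the nonmodal rules only take unions and rename
occurrences, and the modal rules act on each label as they do in
$\Sfive$. So, by induction on derivations of arbitrary index, $Gf$
consists of the triples $(x,d_t,y)$ for $t\in Lf$.

Suppose that $t$ and $t'$ go from $x$ to $y$, and that $d_t=d_{t'}$.
Then the two derivations of $\alpha_xp\vdash_0\alpha_yp$ are equal in
$LS5$, and so have the same link. The pops of $t$ and $t'$ therefore
choose the same names, and $t=t'$. Hence $Gf$ determines $Lf$, and $BS5$
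Coherence applies.\qed

By the remark at the end of Section~3, $Gf$ contains at most one triple
for each pair $(x,y)$.

\section{Maximality in the context of $LS5$}

An \emph{extension} of $LS5$ is an equivalence relation on parallel
arrows that is compatible with the operations on arrow terms and closed
under substitution of formulae for letters. Let $E_1$ and $E_2$ be the
extensions generated respectively by
\[
\Box\varepsilon^\Box_p=\varepsilon^\Box_{\Box p},
\qquad\qquad
\pi_1=\pi_2\colon\Box p\wedge\Box p\to\Box p.
\]
The first equation says that $\Box$ is idempotent. The second says that
any two parallel arrows into an object $\Box A$ are equal, and so
$E_1\subseteq E_2$.

We use two results of \cite{DP} (Section~11). Call a congruence on
$\Sfive$ \emph{universal} when it is compatible with $\Box$ and
$\Diamond$, and with appending a modality to all subscripts. The
universal congruence generated by
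$\Box\varepsilon^\Box=\varepsilon^\Box_\Box$ identifies all parallel
arrows. So does every universal congruence other than equality.

Let $G_0f$ be the relation between occurrences of letters obtained from
$Gf$ by forgetting the labels. This defines a structure-preserving
functor into the category of relations, with $\Box$ and $\Diamond$
acting as identities. Its kernel is an extension. It includes $E_1$, but
not $E_2$.

\prop{Idempotent Coherence}{Parallel arrows $f$ and $g$ of $LS5$ are
identified by $E_1$ if and only if $G_0f=G_0g$.}

\dkz Write $\equiv$ for $E_1$. Stretchings act by arrows of $\Sfive$, so
modulo $\equiv$ any two of the same type act alike. Let $\Box_kh$ have
index $n$, with $k<n$, and let $\epsilon$ be the stretching
$[n-k]\to[0]$. Apply to $\mu_ne;h$ the stretchings $1\oplus\epsilon$ and
$\varphi\oplus1$, for any $\varphi\colon[n]\to[k]$. We obtain
\[
\Box_kh\equiv\Box_n(\epsilon h).\tag{$\dagger$}
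\]
The dual holds for $\Diamond_k$.

The \emph{skeleton} of a derivation is obtained by erasing all indices,
including the numbers $k$ of the pops. Stretchings preserve skeletons.
So $(\dagger)$ and induction show that derivations of a sequent with the
same skeleton are related by $\equiv$.

A skeleton comes from a derivation with index $n$ exactly when it
satisfies the following condition: on each branch, either the topmost
modal rule is a pop, or there is no modal rule and $n=0$. This is
necessary because axioms have index $0$. It is sufficient because we may
let every pop bring the index to $0$.

Let $f$ and $g$ be derivations of a sequent, with any index, whose links
join the same pairs of occurrences. We prove $f\equiv g$ by induction on
size. If an invertible rule applies, invert both. If the sequent is an
axiom, there is nothing to prove. Otherwise, up to duality, $f=af'$ for
a left choice rule $a$. On every branch of $g$ the lowest left rule
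enters the same subformula as $a$. Delete these rules from the skeleton
of $g$, and put one such rule at the root.

The new skeleton satisfies the condition above. If $a$ is not a pop, or
the branch has another left modal rule, then its topmost modal rule is
as in $g$. Otherwise that rule is the topmost right modal rule, or $a$
if there is none. This is as in the branch of $f$ that joins the same
occurrences.

So the new skeleton comes from a derivation $a'g'$. A choice rule can
always be interchanged with a rule of the other side immediately above
it. Hence $a'g'$ is equal to a derivation with the skeleton of $g$, and
$g\equiv a'g'$. By $(\dagger)$ we may assume that $a'=a$. The induction
hypothesis gives $f'\equiv g'$.\qed

\prop{Maximality of $LS5$}{Every extension of $LS5$ is equality, or is
$E_1$, or includes $E_2$.}

\dkz Let an extension $E$ identify distinct arrows $f,g\colon A\to B$.
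Substituting $p$ for all letters does not change $Gf$ and $Gg$, so we
assume that $p$ is the only letter. By Idempotent Coherence, it suffices
to show that $E_1\subseteq E$ if $G_0f=G_0g$, and that $E_2\subseteq E$
otherwise.

Suppose $G_0f=G_0g$. By $LS5$ Coherence, there are $(x,d,y)\in Gf$ and
$(x,d',y)\in Gg$ with $d\neq d'$. For every formula $C$ in the letter
$p$ there is an arrow $\Box p\to C$, by induction on $C$. For every
modality $\alpha$ there is an arrow $\alpha\Box p\to\Box p$, built from
$\varepsilon^\Box$ and $\delta^{\Diamond\Box}$.

It follows that there is an arrow $h\colon\alpha_x\Box p\to A$ whose
triple ending in $x$ has the label $\alpha_x\varepsilon^\Box$. To build
it, start from $\varepsilon^\Box_p$ and go outwards from $x$. At a modal
operator apply the functor, at a disjunction inject, and at a
conjunction pair with an arrow that goes through $\Box p$. Dually, there
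is an arrow $k\colon B\to\alpha_y\Diamond p$ whose triple starting in
$y$ has the label $\alpha_y\varepsilon^\Diamond$.

The only triple of $G(k\circ f\circ h)$ then has the label
\[
\alpha_y\varepsilon^\Diamond\circ d\circ\alpha_x\varepsilon^\Box,
\]
and likewise for $g$ and $d'$. These labels are $d$ and $d'$ with two
singleton classes adjoined, so they differ. By $LS5$ Coherence, $E$
identifies the components at $p$ of two distinct arrows of $\Sfive$. The
congruence that $E$ induces on $\Sfive$ is universal. So it identifies
all parallel arrows, and $E_1\subseteq E$.

Suppose now that $(x,y)$ is in $G_0f$ but not in $G_0g$. We build
$h\colon\Box(p\wedge p)\to A$ such that $G_0h$ joins the first $p$ to
$x$ and to nothing else. Use $\pi_1\circ\varepsilon^\Box$ at $x$, and
$\pi_2\circ\varepsilon^\Box$ at the other letters. Pair at conjunctions,
and inject at disjunctions, towards $x$ whenever it is present. Use
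$\delta^{\Box\Box}$ at $\Box$, and $\varepsilon^\Diamond$ at $\Diamond$.
Dually, we build $k\colon B\to\Diamond(p\vee p)$ such that $G_0k$ joins
only $y$ to the first $p$.

Substitute $X=\Box p$ for $p$ in $k\circ f\circ h$ and
$k\circ g\circ h$. The arrows $\delta^{\Box\Box}$ and
$\delta^{\Diamond\Box}$, with the distribution isomorphisms, give arrows
\[
\kappa\colon X\wedge X\to\Box(X\wedge X),\qquad
\Diamond(X\vee X)\to X\vee X,
\]
whose $G_0$ images are identities, and we have
$\varepsilon^\Box\circ\kappa=\mj$. Compose with these arrows. By Cut
Elimination, the only arrows from $X\wedge X$ to $X\vee X$ are the four
arrows $\sigma_j\circ\pi_i$. So $E$ identifies $\sigma_1\circ\pi_1$ with
$\sigma_j\circ\pi_i$ for some $(i,j)\neq(1,1)$.

If $i=2$, composing with the codiagonal gives $\pi_1=\pi_2$. If $j=2$,
composing with the diagonal gives $\sigma_1=\sigma_2$ on $\Box p$. Then
$E$ identifies any two parallel arrows out of an object $\Box C$. In
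particular it identifies $\pi_1\circ\varepsilon^\Box$ and
$\pi_2\circ\varepsilon^\Box$ on $\Box(X\wedge X)$, and composing with
$\kappa$ gives $\pi_1=\pi_2$. So $E_2\subseteq E$.\qed

Collapse to a preorder cannot be required here. In the category of
finite sets and relations, let $\Box$ and $\Diamond$ be constantly the
empty set. This dyad satisfies $E_2$, and the category is not a
preorder. We have not classified the extensions above $E_2$.

The consequence of maximality that matters for models is nevertheless
retained.

\prop{Completeness}{Let $\mathcal C$ have binary products, binary
coproducts and a dyad that is not idempotent. An equation holds in $LS5$
if and only if it holds in $\mathcal C$ under every interpretation of
the letters.}

\dkz The equations that hold in $\mathcal C$ form an extension that does
not include $E_1$. So this extension is equality.\qed

For example, we may take the category of pairs of finite sets, with
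$\Box(X,Y)=(X\times Y,X\times Y)$ and $\Diamond(X,Y)=(X+Y,X+Y)$. Thus
Kripke models with two worlds suffice to distinguish all the deductions
of $LS5$.

\section{Kripke models and the constants}

Let $\mathcal D$ be a bicartesian category that has products and
coproducts indexed by a set $I$ of worlds. The \emph{Kripke model}
$\mathcal D^I$ has the dyad in which $\Box X$ and $\Diamond X$ are the
constant families with values $\prod_wX_w$ and $\coprod_wX_w$. These
models do not suffice for $BS5$, even taken all together.

\prop{Incompleteness}{There are two distinct parallel arrows of $BS5$
that are equal in every Kripke model, under every interpretation of the
letters.}

\dkz Let
\[
A=\Diamond\Box((\bot\wedge\bot)\vee p),\qquad
B=(\Diamond\top\wedge p)\vee\top.
\]
For $i\in\{1,2\}$, let $f_i$ be the following derivation of
$A\vdash_0B$, where $\mj_p$ is the axiom:
\[
\Diamond L\Bigl(\sigma_1\bigl(\wedge R\bigl(\Diamond_1(\top R),\;
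\Box_1(\vee L(\pi_i(\bot L),\mj_p))\bigr)\bigr)\Bigr).
\]
Write $x$ for the name introduced by $\Diamond L$. The right pop chooses
$x$, and the left pop chooses $0$. No play contains both these moves.

Let $u$ be the sequence of left moves that reaches $\bot\wedge\bot$ by
choosing $x$. Let $v$ be the sequence of right moves that reaches
$\Diamond\top$, and let $r$ be $v$ followed by the pop that chooses $x$.
Let $X_i$ consist of $Lf_i$, all the links with right part $r$, and all
the links whose left part extends $u$ and whose right part extends $v$.

Every $\bot$-link with right part $r$ has a left part extending $u$. So
a test with members both inside and outside $X_i$ must be one for
$\wedge R$ or for $\vee L$. In each such test exactly one of the two
premises is in $X_i$, and the conclusion is not. Hence $X_i$ is closed.
It does not contain the $\bot$-link of $f_{3-i}$. So $Sf_1\neq Sf_2$,
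and $f_1\neq f_2$.

In a Kripke model, the component of $f_i$ at a world $w$, restricted to
the summand indexed by a world $x$, is
\[
\sigma_1\circ\bigl\langle\iota_x\circ{!},\;[\,{?}\circ\pi_i,\mj\,]\bigr\rangle
\circ\mathrm{pr}_w.
\]
Here $\iota_x$ is an injection of $\Diamond\top$, and $\mathrm{pr}_w$ is
a projection. Consider the factor that follows $\mathrm{pr}_w$. On the
summand $p$ it does not depend on $i$. On the summand $\bot\wedge\bot$
we have ${!}={!}\circ{?}\circ\pi_i$, so that this factor is
${?}\circ\pi_i$. This in turn equals
$\sigma_2\circ{!}\circ{?}\circ\pi_i=\sigma_2\circ{!}$, which does not
depend on $i$.\qed

So Completeness does not extend to $BS5$, and the equation $f_1=f_2$ is
a new equation that does not imply idempotence. Taking for $\mathcal D$
a free bicartesian category, we see also that no unfolding of the modal
operators over a finite set of worlds is faithful. With the constants,
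the order of the names in our lists is essential.

\end{document}
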